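\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Positive solutions of equations with gradient absorption]{Classification of the positive solutions of elliptic equations with absorption depending on the solution and its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

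\begin{abstract}
Let $\Om\subset\R^N$ be a bounded $C^2$ domain. We consider (E1) $-\Delta u+u^p|\nabla u|^q=0$ ($p\ge0$, $0\le q<2$, $p+q>1$) and (E2) $-\Delta u+u^p+|\nabla u|^q=0$ ($p>1$, $1<q<2$), with no subcriticality assumption. A positive finite measure on $\bd$ is the boundary value of a solution if and only if it vanishes on the null sets of an explicit Bessel capacity, and the compact null sets are exactly the removable ones. For $q\ge1$ the solution is unique, while for $0<q<1$ uniqueness fails in every domain. For $q\ge1$ we also prove that every positive solution is $\sigma$-moderate and is determined by its fine boundary trace. In the subcritical range this gives a bijection between solutions and pairs formed by a closed subset of $\bd$ (proper in the case of (E1)) and a Radon measure on its complement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om$ be a bounded $C^2$ domain in $\R^N$, $N\ge2$, and let $\rho(x)=\operatorname{dist}(x,\bd)$. This paper describes the positive solutions of
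\begin{equation}\label{eq}
-\Delta u+H\circ u=0\quad\text{in }\Om
\end{equation}
in terms of their boundary values. The absorption is one of the following:
\begin{align}
H\circ u&=u^p|\nabla u|^q, && p\ge0,\quad 0\le q<2,\quad p+q>1,\label{multi}\\
H\circ u&=u^p+|\nabla u|^q, && p>1,\quad 1<q<2.\label{add}
\end{align}

For $H\circ u=u^p$ the theory is complete. If $p<p_c=\frac{N+1}{N-1}$, Marcus and V\'eron \cite{MV1} identified the solutions with their boundary traces. If $p\ge p_c$, the attainable measures and the removable sets are described by the capacity $C_{2/p,p'}$, by work of Le Gall, Dynkin--Kuznetsov and Marcus--V\'eron (see \cite{Dy,MV2}). Finer traces were introduced in \cite{DK,MV3}. That they determine the solution was proved by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$ and by Marcus \cite{Ma} for all $p$.

The viscous Hamilton--Jacobi equation, $H\circ u=|\nabla u|^q$, was studied by Nguyen and V\'eron \cite{NV}. For $1<q<\frac{N+1}N$ they constructed solutions with a prescribed, possibly unbounded, trace. For $\frac{N+1}N\le q<2$ they found a \emph{necessary} capacitary condition on the boundary measure, and they proved a removability theorem for $\sigma$-moderate solutions.

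Marcus and Nguyen \cite{MN} treated \eqref{multi} and \eqref{add}. They showed that all positive finite measures are attained precisely in the \emph{subcritical range}
\begin{equation}\label{sub}
N(p+q-1)<p+1\ \text{ for \eqref{multi}},\qquad \max\Big\{p,\frac q{2-q}\Big\}<p_c\ \text{ for \eqref{add}},
\end{equation}
and that points are removable outside it. In this range they described isolated singularities and proved uniqueness for finite measures when $H$ is \eqref{add} or $|\nabla u|^q$. Gkikas and Nguyen \cite{GN1,GN2} added a Hardy potential to the operator. They obtained a subcritical uniqueness theorem for \eqref{multi}, as well as capacitary conditions that are necessary for existence and sufficient for removability. The equation with $u^p-m|\nabla u|^q$ is studied in \cite{BV}.

To our knowledge three questions have remained open, even for $H\circ u=|\nabla u|^q$. Is the capacitary condition sufficient for existence? Is the solution unique in the supercritical range? Is an arbitrary positive solution determined by a boundary trace? We answer all three. The obstacles are that $H\circ u$ is not monotone in $u$, that a sum of supersolutions need not be a supersolution, and that \eqref{multi} is not convex.

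We need some definitions. Measures are nonnegative, and finite unless otherwise stated. We write $G,P$ for the Green and Poisson kernels of $\Om$ and $\GG,\PP$ for the corresponding operators. A \emph{potential} is a function $\GG[\lambda]\not\equiv\infty$, with $\lambda$ a Radon measure in $\Om$.

\begin{defn}
A solution is a nonnegative function $u\in C^2(\Om)$ satisfying \eqref{eq}. It has boundary trace $\mu$ if
\begin{equation}\label{bvp}
u+\GG[H\circ u]=\PP[\mu].
\end{equation}
Such a solution is called moderate. The limit of an increasing sequence of moderate solutions is called $\sigma$-moderate.
\end{defn}

A solution is moderate if and only if it has a harmonic majorant, and \eqref{bvp} is equivalent to the usual weak formulations \cite[Section 3.2]{MN}.

\begin{defn}
Let $C_{s,r}$ be the Bessel capacity on $\bd$ and $r'=r/(r-1)$. Put
\[
C_H=\begin{cases}
C_{\frac{2-q}{p+q},(p+q)'}&\text{for \eqref{multi}},\\
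C_{\frac2p,p'}&\text{for \eqref{add} with }p>\frac q{2-q},\\
C_{\frac{2-q}q,q'}&\text{for \eqref{add} with }p\le\frac q{2-q}.
\end{cases}
\]
A Borel set $E\subset\bd$ is null if $C_H(E)=0$. A measure is admissible if it vanishes on all null sets.
\end{defn}

Condition \eqref{sub} says that only the empty set is null. Our first result therefore contains the existence statement of \cite[Theorem A]{MN}.

\begin{thm}\label{A}
Let $H$ be as in \eqref{multi} or \eqref{add}. There is a solution with boundary trace $\mu$ if and only if $\mu$ is admissible.
\end{thm}

Uniqueness follows from a comparison principle for arbitrary positive solutions.

\begin{thm}\label{B}
Let $H$ be as in \eqref{multi} with $q\ge1$, or as in \eqref{add}. If $u,v$ are positive solutions and $u-v$ is bounded above by a potential, then $u\le v$. In particular, each admissible $\mu$ is the trace of exactly one solution $u_\mu$, and $u_\mu$ increases with $\mu$.

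For \eqref{multi} with $0<q<1$, uniqueness fails for the boundary value $1$.
\end{thm}

For general solutions we use the fine trace of Dynkin and Kuznetsov \cite{DK,Dy}.

\begin{defn}
Let $q\ge1$, let $u$ be a positive solution and put $V_u=(H\circ u)/u$. The set $\Gamma(u)$ consists of the points $y\in\bd$ such that $P(\cdot,y)$ dominates no positive solution of $\Delta w=V_uw$. The fine trace of $u$ is the pair $(\Gamma(u),\nu_u)$, where
\[
\nu_u=\sup\{\mu:\ \mu\text{ admissible},\ \mu(\Gamma(u))=0,\ u_\mu\le u\}.
\]
\end{defn}

We shall see that $\Gamma(u)$ is a Borel set and that $\nu_u$ is a $\sigma$-finite measure. The following is our main result.

\begin{thm}\label{C}
Let $H$ be as in \eqref{multi} with $q\ge1$, or as in \eqref{add}.

{\rm(i)} Every positive solution is $\sigma$-moderate.

{\rm(ii)} Two positive solutions satisfy $u\le v$ if and only if $\Gamma(u)\setminus\Gamma(v)$ is null and $\nu_u\le\nu_v$ on $\bd\setminus\Gamma(v)$. In particular, the fine trace determines the solution.
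\end{thm}

In the subcritical range the statement simplifies. As in \cite[Section 3.2]{MN}, let $\CR(u)$ be the set of boundary points near which $\rho\,H\circ u$ is integrable, and let $\CS(u)=\bd\setminus\CR(u)$. It is shown there that $y\in\CR(u)$ if and only if the measures $u\,dS$ on $\{\rho=\delta\}$ stay bounded near $y$ as $\delta\to0$. On $\CR(u)$ these measures converge weakly to a Radon measure $\mu_u$.

\begin{thm}\label{D}
Let $H$ be as in Theorem \ref{C} and assume \eqref{sub}. Then the fine trace of $u$ is $(\CS(u),\mu_u)$. For each closed set $S\subsetneq\bd$ and each Radon measure $\mu$ on $\bd\setminus S$, finite or not, there is exactly one solution with trace $(S,\mu)$. For $S=\bd$ there is exactly one solution in the case \eqref{add} and none in the case \eqref{multi}.
\end{thm}

\noindent\emph{Remark.} Under \eqref{sub}, the minimal and maximal solutions $u_K,U_K$ of \cite[Theorem G]{MN}, shown there to be comparable in cones, are therefore equal. Also, when $q\ge1$, the strongly singular solution is unique without the hypothesis $p\ge1$ of \cite[Theorem E]{MN}.
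\medskip

The last result extends \cite[Theorem F]{MN}, for $q<2$, from points to compact sets. Its ``if'' part has counterparts in \cite{NV,GN1,GN2}, as described above.

\begin{thm}\label{E}
Let $H$ be as in \eqref{multi} or \eqref{add} and let $K\subset\bd$ be compact. Zero is the only solution in $C(\overline\Om\setminus K)$ vanishing on $\bd\setminus K$ if and only if $K$ is null.
\end{thm}

We do not treat $q=2$, we do not classify the solutions for $0<q<1$, and we determine which pairs occur as traces only under \eqref{sub}.

The proofs rest on two tools. Lemma \ref{kato} replaces Kato's inequality: from two solutions it builds a subharmonic function that plays the role of $(u-v)_+$. Proposition \ref{key} bounds this function pointwise, using a Hardy inequality to turn gradient absorption into absorption of order zero. Several other ideas come from the semilinear theory. These are the operator $-\Delta+V_u$ \cite{DK,Ma}, capacities depending on a base point \cite{Dy}, truncated capacitary test functions \cite{BP,MV2}, and the strategy of proving $u\le Cv$ before $u\le v$ \cite{MV1}.

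Section 2 contains the estimates. Theorems \ref{A} and \ref{B} are proved in Section 3, where the fine trace is also studied. Theorems \ref{C} and \ref{D} are proved in Section 4 and Theorem \ref{E} in Section 5. A weighted inequality for the Green operator is deferred to the appendix.

\section{Preliminaries}

Write $H\circ u=\sum_j u^{m_j-q_j}|\nabla u|^{q_j}$. For \eqref{multi} there is one term, with $(m_1,q_1)=(p+q,q)$. For \eqref{add} there are two, with $(m_1,q_1)=(q,q)$ and $(m_2,q_2)=(p,0)$. Put
\[
m_0=\min_j m_j>1,\qquad \beta_j=\frac{2-q_j}{m_j-1},\qquad \Theta(t)=\sum_j t^{m_j}\rho^{-q_j}.
\]
The dependence of $\Theta$ on the point of $\Om$ is not displayed. Condition \eqref{sub} means that $\beta_j>N-1$ for all $j$.

Let $D_\delta=\{\rho>\delta\}$. Fix a small $\delta_0$ such that $\rho$ is $C^2$ on $\{\rho\le2\delta_0\}$ and $\Om$ has interior tangent balls of radius $2\delta_0$. We denote by $\sigma_y$ a boundary point nearest to $y$. Constants $c,C$ may depend on $N,p,q,\Om$ and on the solutions under consideration. They do not depend on the base point $x$ introduced below, unless written $C_x$.

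We write $a\preceq b$ if $a-b$ is bounded above by a potential. The following facts are classical (see \cite{MVbook}). A subharmonic function which is $\preceq0$ is nonpositive. Potentials have boundary trace zero. One has $\rho\preceq0$, and $\PP[\mu\vee\nu]\preceq\max(\PP[\mu],\PP[\nu])$.

With $d(y,z)=|y-z|+\rho(y)+\rho(z)$ we have the standard estimates
\begin{equation}\label{green}
G(y,z)\asymp\frac{\rho(y)\rho(z)}{d(y,z)^N}\quad\text{if }|y-z|\ge\tfrac12\rho(y),\qquad P(z,y)\asymp\frac{\rho(z)}{|z-y|^N}.
\end{equation}
Given a base point $x\in\Om$, let $\omega$ be the standard radial mollifier of mass one supported in $\overline B_{\rho(x)/8}(x)$. Put $g=\GG[\omega]$ and $d_x=d(x,\cdot)$. Then $g=G(x,\cdot)$ off $\operatorname{supp}\omega$, and
\begin{equation}\label{g}
g\asymp\rho(x)\,\rho\,d_x^{-N},\qquad |\nabla g|\le Cg/\rho,\qquad \omega\le Cg\,d_x^{-2}\qquad\text{in }\Om.
\end{equation}

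\subsection{A priori estimates}
Locally $H\circ u\le C(u+|\nabla u|)$, so by the strong maximum principle a solution is either zero or positive. For \eqref{multi}, gradient bounds like the one in (i) below are due to Ching and C\^{\i}rstea \cite{CC}. Part (ii) is in \cite[Section 2]{MN}.

\begin{lem}\label{apriori}
Let $u$ be a positive solution.

{\rm(i)} With $C=C(N,p,q)$, and for an arbitrary bounded domain $\Om$,
\begin{equation}\label{grad}
|\nabla u|\le Cu/\rho,\qquad H\circ u\le C\Theta(u).
\end{equation}

{\rm(ii)} With $\Lambda$ independent of $u$, we have $u\le\Lambda\rho^{-\beta_j}+\max_{\overline D_{\delta_0}}u$. In particular,
\begin{equation}\label{KO}
u^{m_j-1}\rho^{2-q_j}\le C\quad\text{for every }j.
\end{equation}
\end{lem}

\begin{proof}
(i) Put $z=|\nabla\log u|^2$ and $V=V_u=\sum u^{m_j-1}z^{q_j/2}$, so that $\Delta\log u=V-z$. On $\{z>0\}$ the solution is smooth, and Bochner's formula gives
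\[
\tfrac12\Delta z\ge\tfrac1N(V-z)^2+(m_0-1)Vz-(V+z)z^{-1/2}|\nabla z|.
\]
The sum of the first two terms on the right is at least $c(V+z)^2$. Hence $\Delta z\ge cz^2-C|\nabla z|^2/z$. Let $R<\rho(x)$ and $\chi=R^2-|\cdot-x|^2$. At a positive maximum of $z\chi^2$ in $B_R(x)$, both $\Delta z$ and $|\nabla z|^2/z$ are at most $CR^2z/\chi^2$. Thus $z\chi^2\le CR^2$ and $z(x)\le CR^{-2}$.

(ii) For large $\Lambda$, the function $b=\Lambda(\rho-\delta)^{-\beta_j}+\max_{\overline D_{\delta_0}}u$ satisfies $\Delta b<b^{m_j-q_j}|\nabla b|^{q_j}$ in $\{\delta<\rho<\delta_0\}$. So $u-b$ has no positive interior maximum there. Let $\delta\to0$.
\end{proof}

By \eqref{grad} and Schauder estimates, locally bounded families of solutions are relatively compact in $C^2_{\rm loc}(\Om)$.

\begin{lem}\label{cone}
Let $u$ be a positive solution, $c_1>0$ and $\CC_x=\{\rho\ge c_1d_x\}$. Then $\int_{\CC_x}g\,\Theta(u)\le Cu(x)$.
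\end{lem}

\begin{proof}
Put $\ell=u(x)/\rho(x)$. We claim that $u(y)\le C\ell\,d_x(y)$ for $y\in\CC_x$. Let $r=\min(\rho(y),\delta_0)\asymp d_x(y)$. By \eqref{grad} and a Harnack chain, $u(z)\asymp u(y)$ whenever $\rho(z)\ge r/2$ and $|z-y|\le Cr$. This proves the claim if $\rho(x)\ge r/2$.

Otherwise let $B_r(z)\subset\Om$ be tangent to $\bd$ at $\sigma_x$. In $B_r(z)\setminus B_{r/2}(z)$ put
\[
b=\eps u(y)\big(r^N|\cdot-z|^{-N}-1\big).
\]
Then $\Delta b\ge2N\eps u(y)r^{-2}$ and $b\le C\eps u(y)\rho/r$. Since $m_j\ge q_j$, \eqref{KO} gives $\Theta(b)\le C\eps^{m_0}u(y)r^{-2}$. For a small fixed $\eps$ we thus have $b\le u$ on the boundary of the annulus, and $\Delta b>C\Theta(b)$ with the constant of \eqref{grad}. As $\Delta u\le C\Theta(u)$, it follows that $u(x)\ge b(x)\ge cu(y)\rho(x)/r$. The claim is proved.

Split $\CC_x$ into the pieces where $d_x\asymp2^i$. The claim, \eqref{g} and \eqref{KO} give
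\[
\int_{\CC_x}g\,u^{m_j}\rho^{-q_j}\le C\rho(x)\sum_{i\in\mathbb Z}\min\big(\ell^{m_j}2^{i(m_j+1-q_j)},\,2^{-i(\beta_j+1)}\big)\le C\rho(x)\ell,
\]
because the two geometric sequences cross at the value $\ell$.
\end{proof}

\subsection{Capacities}
A measure $\tau$ on $\bd$ has \emph{finite energy} if $\int_\Om\rho\,\Theta(\PP[\tau])<\infty$. Let $s_j=(2-q_j)/m_j$. We use the following known results.
\begin{itemize}
\item $\int_\Om\PP[\tau]^{m_j}\rho^{1-q_j}<\infty$ if and only if, in local charts, the Bessel potential of $\tau$ of order $s_j$ is in $L^{m_j}$. Both conditions are equivalent to
\[
\int_{\bd}\int_0^1\big(r^{s_j+1-N}\tau(B_r(y))\big)^{m_j}\,\frac{dr}r\,dS(y)<\infty,
\]
the first by \eqref{green} and Hardy's inequality, the second by \cite[Section 3.6]{AH}. See also \cite{BHNV}.
\item A Borel set has zero $C_{s_j,m_j'}$-capacity if and only if no such $\tau$ charges it \cite[Chapter 2]{AH}. A measure vanishing on these sets is an increasing limit of such measures $\tau$ \cite{FP,BP}.
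\item For \eqref{add}, the null sets of the two capacities $C_{s_j,m_j'}$ form nested families, and $C_H$ is the capacity with the larger family \cite[Theorem 5.5.1]{AH}.
\end{itemize}
Consequently, \emph{a measure is admissible if and only if it is an increasing limit of measures of finite energy}. (For \eqref{add}, take the minimum of the two approximating sequences.) Moreover, \emph{every non-null Borel set carries a nonzero admissible measure.}

Let $\Theta^*(s)=\sup_{t\ge0}(st-\Theta(t))$. Then
\begin{equation}\label{young}
\Theta^*(s)\asymp\min_j s^{m_j'}\rho^{q_j/(m_j-1)},\qquad st\le\eps\Theta(t)+C_\eps\Theta^*(s).
\end{equation}
For $f\ge0$ on $\Om$ and a Borel set $S\subset\bd$ define
\[
J(f)=\int_\Om g\,\Theta^*(f),\qquad \KK f=\frac{\GG[gf]}g,
\]
\[
W_S(x)=\sup\Big\{\PP[\tau](x):\ \tau\text{ concentrated on }S,\ \int_\Om g\,\Theta(\PP[\tau])\le\PP[\tau](x)\Big\}.
\]
Both $J$ and $\KK$ depend on $x$. The functional $J$ is convex and $J(f_1+f_2)\le C(J(f_1)+J(f_2))$. If $\tau$ competes in $W_S(x)$, so does $t\tau$ for $0<t<1$. If $S$ is null, then $W_S=0$.

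For $y\in\bd$ we set $\KK f(y)=P(x,y)^{-1}\int_\Om gfP(\cdot,y)$. Then
\begin{equation}\label{fubini}
\int_{\bd}\KK f\;P(x,\cdot)\,d\tau=\int_\Om gf\,\PP[\tau].
\end{equation}
If $f$ is bounded with compact support, then $\KK f\in C(\overline\Om)$.

\begin{lem}\label{dual}
{\rm(i)} Let $F\subset\bd$ be compact and $\ell>W_F(x)$. There is a bounded $f\ge0$ with compact support such that $J(f)\le\ell$ and $\KK f>1$ on $F$.

{\rm(ii)} If $Y\ge\PP[\tau]-C_1\GG[\Theta(\PP[\tau])]$ for all $\tau$ of finite energy concentrated on $S$, then $Y\ge cW_S$.
\end{lem}

\begin{proof}
(i) Suppose not. The Hahn--Banach theorem in $C(F)$ gives a probability measure $\sigma$ on $F$ with $\int\KK f\,d\sigma\le1$ for all bounded, compactly supported $f\ge0$ satisfying $J(f)\le\ell$. Put $\tau=\ell\sigma/P(x,\cdot)$. By \eqref{fubini} and convexity, $\int gf\,\PP[\tau]\le\max(\ell,J(f))$ for all bounded, compactly supported $f\ge0$. Hence
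\[
\int g\,\Theta(\PP[\tau])=\sup_f\Big(\int gf\,\PP[\tau]-J(f)\Big)\le\ell=\PP[\tau](x).
\]
So $W_F(x)\ge\ell$, a contradiction.

(ii) Let $\tau$ compete in $W_S(x)$. Harnack's inequality on $\operatorname{supp}\omega$ gives $\GG[\Theta(\PP[\tau])](x)\le C\int g\,\Theta(\PP[\tau])$. The hypothesis for $t\tau$ then yields $Y(x)\ge(t-CC_1t^{m_0})\PP[\tau](x)$. Take $t$ small.
\end{proof}

The next lemma is proved in Appendix A. Let $g_0$ be the function $g$ associated with a fixed base point $x_0$.

\begin{lem}\label{weighted}
{\rm(i)} $|\nabla\log(g/g_0)|\le C/d_x$.

{\rm(ii)} Let $f\ge0$ be locally bounded, $J(f)<\infty$ and $\zeta=\KK f$. There is a function $f^*$ with
\[
J(f^*)\le CJ(f),\qquad f+\zeta d_x^{-2}\le f^*,\qquad|\nabla\zeta|^2\le\zeta f^*\quad\text{a.e. in }\Om.
\]
\end{lem}

\subsection{A pointwise upper estimate}

\begin{defn}
Let $u$ be a positive solution. A function $Z\in C^2(\Om)$ is subordinate to $u$ if $0\le Z\le u$ and, for some $c>0$,
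\begin{equation}\label{subord}
\Delta Z\ge cZ\big(V_u+|\nabla\log(Z/u)|^2\big)\quad\text{on }\{Z>0\}.
\end{equation}
\end{defn}

Such a function is subharmonic. The solution $u$ is subordinate to itself.

\begin{prop}\label{key}
Let $Z$ be subordinate to $u$. Let $f\ge0$ be locally bounded with $J(f)<\infty$, and let $\nu$ be a measure on $\bd$ such that $Z\preceq\PP[\nu]$ on $\Om\cap\{\KK f<1\}$. Then for every $\eps>0$,
\[
Z(x)\le\eps u(x)+C_\eps J(f)+C\,\PP[\nu](x).
\]
The constants do not depend on $x$, $f$ or $\nu$.
\end{prop}

\begin{proof}
Fix $k\ge2\max_jm_j'$. For $t>0$ put $\zeta=\KK f$, $\zeta_t=\zeta+t/g$ and $\theta=(1-\zeta_t)_+$. The function $\theta$ has compact support in $\Om$, and $\zeta\in W^{2,r}_{\rm loc}(\Om)$ for all $r<\infty$. So the following quantities are finite:
\[
I=\int g\theta^k\Theta(Z),\qquad Q=\int gZ\theta^{k-2}\big(f+|\nabla\zeta_t|^2\big),\qquad R_t=\int_{\{g>t,\ \zeta<1\}}Z\,\frac{t^2|\nabla g|^2}{g^3}.
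\]

\noindent\emph{Step 1: Green's formula.} Since $\Delta(g\zeta_t)=-gf$ and $\Delta g=-\omega$,
\[
\Delta(g\theta^k)=-\omega(\theta^k+k\zeta_t\theta^{k-1})+kg\theta^{k-1}f+k(k-1)g\theta^{k-2}|\nabla\zeta_t|^2 .
\]
Therefore
\begin{equation}\label{k1}
\int\omega\theta^kZ+\int g\theta^k\Delta Z\le CQ.
\end{equation}

\noindent\emph{Step 2: a Hardy inequality.} We show that
\begin{equation}\label{k2}
I\le Cu(x)+CQ.
\end{equation}
In this step $(m,q)$ denotes any one of the pairs $(m_j,q_j)$. The field $X=g\,g_0^{1-q}\nabla g_0$ satisfies $|X|\le Cg\rho^{1-q}$ and
\begin{align*}
\operatorname{div}X&=g\,g_0^{-q}\Big((2-q)|\nabla g_0|^2+g_0\nabla g_0\cdot\nabla\log\frac g{g_0}+g_0\Delta g_0\Big)\\
&\ge g\rho^{-q}(2c-C\rho/d_x).
\end{align*}
Here we used Lemma \ref{weighted}(i), the fact that near $\bd$ the function $g_0$ is harmonic with $|\nabla g_0|\asymp1$, and the fact that $\rho/d_x$ is bounded below elsewhere. Thus $\operatorname{div}X\ge g\rho^{-q}(c-C\one_{\CC_x})$ for a suitable $c_1\le1/3$. Integrate against $Z^m\theta^k$ and apply Lemma \ref{cone}:
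\[
\int g\rho^{-q}Z^m\theta^k\le Cu(x)+C\int_{\{Z>0\}} g\rho^{-q}Z^m\Big[\theta^k\rho|\nabla\log Z|+\theta^{k-1}\rho|\nabla\zeta_t|\Big].
\]
As $\rho|\nabla\log u|$ is bounded, for any $\eps>0$ the bracket is at most
\[
\eps\theta^k+C_\eps\theta^k\Big(\rho^q|\nabla\log u|^q+\rho^2|\nabla\log(Z/u)|^2\Big)+C_\eps\theta^{k-2}\rho^2|\nabla\zeta_t|^2 .
\]
For a small fixed $\eps$ the first term is absorbed on the left. For the others we use $Z^{m-1}|\nabla\log u|^q\le V_u$ and $Z^{m-1}\rho^{2-q}\le C$. By \eqref{subord} they contribute at most $C\int g\theta^k\Delta Z+CQ$. Now \eqref{k1} gives \eqref{k2}.

\smallskip\noindent\emph{Step 3: absorption.} Where $\theta>0$ we have $\zeta<1$, $g>t$ and $|\nabla\zeta_t|^2\le2f^*+2t^2|\nabla g|^2g^{-4}$. Also $\Theta(Z\theta^{k-2})\le\theta^k\Theta(Z)$. So \eqref{young} gives $Q\le\eps I+C_\eps J(f)+2R_t$. With \eqref{k2}, after renaming $\eps$,
\[
Q\le\eps u(x)+C_\eps J(f)+4R_t .
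\]
Since $\operatorname{supp}\omega\subset\CC_x$, \eqref{g}, \eqref{young} and Lemma \ref{cone} give
\[
\int\omega Z\zeta\le C\int_{\CC_x}guf^*\le\eps u(x)+C_\eps J(f).
\]
Finally $Z(x)\le\int\omega Z\le\int\omega Z(\theta^k+k\zeta_t)$. Using \eqref{k1}, renaming $\eps$ and letting $t\to0$, we obtain
\[
Z(x)\le\eps u(x)+C_\eps J(f)+C\limsup_{t\to0}R_t .
\]

\noindent\emph{Step 4: the boundary term.} Let $\psi_t(s)=s$ for $s\le t$ and $\psi_t(s)=2t-t^2/s$ for $s>t$. The function $\psi_t(g)$ is superharmonic and at most $\min(g,2t)$. It is therefore a potential $\GG[\pi_t]$, and $\pi_t\ge2t^2|\nabla g|^2g^{-3}\one_{\{g>t\}}$. By hypothesis $Z\le\PP[\nu]+\GG[\lambda]$ on $\{\zeta<1\}$, with $\int g\,d\lambda<\infty$. By dominated convergence,
\[
\int\GG[\lambda]\,\pi_t=\int\psi_t(g)\,d\lambda\to0 .
\]
Since $\GG[\pi_t]\le\GG[\omega]$ and $\PP[\nu]$ is an increasing limit of potentials, $\int\PP[\nu]\pi_t\le\int\PP[\nu]\omega=\PP[\nu](x)$. Hence $\limsup R_t\le\PP[\nu](x)$.
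\end{proof}

\section{Boundary value problem with measures and boundary trace}

\subsection{The Dirichlet problem}
We use the sub- and supersolution theorem of \cite{BMP}, valid for continuous nonlinearities with at most quadratic growth in the gradient. It states that, in a bounded $C^2$ domain, between an ordered pair of Lipschitz weak sub- and supersolutions there is a solution with any smooth boundary value lying between them.

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Necessity.} Let $u>0$ have trace $\mu$ and let $K$ be a compact null set. For each $x$, Lemma \ref{dual}(i) provides $f$ with $J(f)$ arbitrarily small and $\KK f>1$ near $K$. On $\{\KK f<1\}$ the function $\PP[\one_K\mu]$ is bounded by a multiple of $\rho$, so $u\preceq\PP[\one_{K^c}\mu]$ there. Proposition \ref{key} with $Z=u$ and $\eps=1/2$ gives $u\le C\PP[\one_{K^c}\mu]$ in $\Om$. Taking traces, we get $\mu(K)=0$.

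\emph{Sufficiency.} First let $\mu$ have finite energy, put $h=\PP[\mu]$, and let $\underline u\le h$ be any solution. For small $\delta$ there is a solution $u_\delta$ in $D_\delta$ with $\underline u\le u_\delta\le h$ and $u_\delta=h$ on $\partial D_\delta$. By \eqref{grad} in $D_\delta$,
\[
(h-u_\delta)(x)\le C\sum_j\int_{D_\delta}G^{D_\delta}(x,\cdot)\,h^{m_j}(\rho-\delta)^{-q_j}.
\]
The set $D_{2\delta}$ contributes at most $C\GG[\Theta(h)](x)$. On the strip $\{\delta<\rho<2\delta\}$ we have $G^{D_\delta}(x,\cdot)\le C_x(\rho-\delta)$ for small $\delta$. Moreover $h$ is comparable to a constant on each normal segment of the strip. Since $1-q_j>-1$, the strip contributes at most $C_x\int_{\{\rho<2\delta\}}\rho\,\Theta(h)$, which tends to zero. A subsequence of $(u_\delta)$ thus converges to a solution $u$ with
\[
\max\big(\underline u,\ h-C\GG[\Theta(h)]\big)\le u\le h .
\]
Its trace is $\mu$.

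For an admissible $\mu$, take measures of finite energy $\mu_n\uparrow\mu$. The construction above gives, inductively, solutions $u_n\ge u_{n-1}$ with trace $\mu_n$. Their limit is a solution below $\PP[\mu]$ whose trace dominates every $\mu_n$. So its trace is $\mu$.
\end{proof}

Theorem \ref{B} is a consequence of the following lemma.

\begin{lem}\label{kato}
Let $q\ge1$, let $u,v$ be positive solutions and let $\lambda>1$. There is a function $Z$, subordinate to $u$, with the following properties.

{\rm(a)} $Z\le(u-v)_+$ in $\Om$, $Z>0$ on $\{u>\lambda v\}$, and $Z\ge cu$ on $\{u\ge2\lambda v\}$.

{\rm(b)} If $u/v$ is bounded, then $\Delta Z\ge(1+c)V_uZ$.
\end{lem}

\begin{proof}
Let $-\Delta\xi=1$ in $\Om$ and $\xi=0$ on $\bd$. Then $\xi\asymp\rho$ and $\xi+|\nabla\xi|^2\asymp1$. Put
\[
m=m_1,\qquad\gamma=2-q\in(0,1],\qquad a=\nabla\log v,\qquad A=v^{m-1}\xi^\gamma .
\]
By Lemma \ref{apriori}, $A$ and $\xi|a|$ are bounded. Also $V_v\ge A\xi^{-2}(\xi|a|)^q$. Since $q\ge1$, convexity gives
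\begin{equation}\label{conv}
v^{m-1}|a+b|^q\ge v^{m-1}|a|^q-C_1A\xi^{-1}|b|\qquad\forall b\in\R^N .
\end{equation}

\noindent\emph{Step 1: a corrector.} We construct a bounded $C^2$ function $\psi\ge0$ such that $|\nabla\psi|\le C_2A/\xi$ and
\begin{equation}\label{corr}
\Delta\psi+2a\cdot\nabla\psi+(2C_1+1)\frac A\xi|\nabla\psi|\le C_2V_v-c\,\frac{A^{3/2}}{\xi^2}.
\end{equation}
Take $\psi=\int_0^A\exp(-L\sqrt s)\,ds$, with $L$ to be chosen. We have
\[
\nabla\log A=(m-1)a+\gamma\frac{\nabla\xi}\xi,\qquad
\Delta\log A=(m-1)(V_v-|a|^2)-\frac\gamma\xi-\gamma\frac{|\nabla\xi|^2}{\xi^2}.
\]
This gives the bound on $\nabla\psi$. It also shows that the left side of \eqref{corr} is at most
\[
-\exp(-L\sqrt A)\,\frac A{\xi^2}\,B+C_L\Big(V_v+\frac{A|a|}\xi\Big),
\]
where
\[
B=\gamma(1-\gamma)|\nabla\xi|^2+\gamma\xi+\tfrac12L\gamma^2A^{1/2}|\nabla\xi|^2-(2C_1+1)A|\nabla\xi| .
\]
Where $|\nabla\xi|$ is below a small constant, $\xi$ is bounded below and the last term is absorbed by $\gamma\xi/2$. Elsewhere it is absorbed by half of the third term, if $L$ is large. Hence $B\ge c(1-\gamma+A^{1/2})$.

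If $q=1$, then $A|a|/\xi\le V_v$. If $q>1$, then $1-\gamma>0$ and $A|a|/\xi\le\eps A\xi^{-2}+C_\eps V_v$ for every $\eps>0$. In both cases \eqref{corr} follows.

\smallskip\noindent\emph{Step 2: a perturbation of $v$.} Put $\bar v=\sqrt\lambda\,v\exp(\eps\psi)$ and $\kappa_0=\lambda^{(1-m_0)/2}$. Fix $\eps>0$ so small that $\bar v\le\lambda v$, $\eps C_2\le1$ and $\kappa:=(1+\eps C_2)\kappa_0<1$. Let $w=u/\bar v$ and $e=\nabla\log w$, so that $\nabla\log u=a+\eps\nabla\psi+e$. On $\{w>1\}$ we have $u>\sqrt\lambda\,v$, and \eqref{conv} gives
\[
V_v\le\kappa_0V_u+C_1A\xi^{-1}(\eps|\nabla\psi|+|e|).
\]
Combining this with \eqref{corr}, we find on $\{w>1\}$
\begin{align*}
\Delta\bar v/\bar v&=V_v+\eps\big(\Delta\psi+2a\cdot\nabla\psi+\eps|\nabla\psi|^2\big)\\
&\le(1+\eps C_2)V_v-2\eps C_1A\xi^{-1}|\nabla\psi|-c\eps A^{3/2}\xi^{-2}\\
&\le\kappa V_u+2C_1A\xi^{-1}|e|-c\eps A^{3/2}\xi^{-2}\\
&\le\kappa V_u+CA^{1/2}|e|^2 .
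\end{align*}
By \eqref{KO} for $u$, we have $A\le Cw^{1-m}$. So, with $\sigma=\min(1,\frac{m-1}2)$,
\begin{equation}\label{vbar}
\Delta\bar v/\bar v\le\kappa V_u+C_3w^{-\sigma}|e|^2\quad\text{on }\{w>1\}.
\end{equation}

\noindent\emph{Step 3: construction of $Z$.} Choose $n\ge2$ with $n\sigma\ge2C_3$ and define
\[
\Psi(s)=(1-s^{-\sigma})_+^n,\qquad\Phi(s)=s\int_1^s\Psi(r)r^{-2}\,dr,\qquad Z=\bar v\,\Phi(w).
\]
Then $\Phi\in C^2(0,\infty)$ and
\[
s\Phi'-\Phi=\Psi,\qquad 0\le\Phi\le(s-1)_+\Psi,\qquad s\Psi'\ge2C_3s^{-\sigma}\Psi .
\]
Property (a) is immediate. On $\{w>1\}$, \eqref{vbar} gives
\begin{equation}\label{DZ}
\begin{aligned}
\Delta Z&=\Phi'(w)\Delta u-\Psi(w)\Delta\bar v+\bar v\,w\Psi'(w)|e|^2\\
&\ge V_uZ+(1-\kappa)V_u\bar v\,\Psi(w)+\tfrac12\bar v\,w\Psi'(w)|e|^2 .
\end{aligned}
\end{equation}
Next, $Z|\nabla\log(Z/u)|^2=\bar v\,\Psi(w)^2|e|^2/\Phi(w)$. We have $\Psi^2\le Cs\Psi'\Phi$ on $(1,\infty)$: both sides are of order $(s-1)^{2n}$ near $1$, and at infinity they are of order $1$ and $s^{1-\sigma}$ respectively. Thus \eqref{DZ} implies \eqref{subord}. If $w$ is bounded, then $\Phi(w)\le C\Psi(w)$, and \eqref{DZ} implies (b).
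\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $u\preceq v$, the subharmonic function $Z$ of Lemma \ref{kato} is $\preceq0$, hence zero. So $u\le\lambda v$ for every $\lambda>1$. If $u,v$ have traces $\mu\le\nu$, then $u\le\PP[\nu]\preceq v$. This gives uniqueness and monotonicity.

Now let $0<q<1$, $\alpha=\frac{2-q}{1-q}$ and $B_r(z)\Subset\Om$. Put $\bar u=1-\eps(r^\alpha-|\cdot-z|^\alpha)_+$. Since $(\alpha-1)q=\alpha-2$ and $q<1$, for small $\eps$ we have $\bar u\ge\frac12$ and $\Delta\bar u\le\bar u^p|\nabla\bar u|^q$ in $B_r(z)$. The corner on $\partial B_r(z)$ is concave, so $\bar u$ is a weak supersolution in $\Om$. Hence there is a solution between $0$ and $\bar u$ with boundary value $1$. It differs from the solution $u\equiv1$.
\end{proof}

\subsection{Moderate solutions and fine trace}
From here to the end of Section 4 we assume $q\ge1$. For a solution $u$ put
\[
\CM(u)=\{\mu\text{ admissible}:u_\mu\le u\}=\{\mu\text{ admissible}:\PP[\mu]\preceq u\}.
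\]
The two sets agree by Theorem \ref{B}. The second description shows that $\CM(u)$ is stable under $\vee$ and under passing to smaller measures. The first shows that it is stable under finite increasing limits, because $\mu_n\uparrow\mu$ implies $u_{\mu_n}\uparrow u_\mu$.

Let $u>0$ and $V=V_u$. For a harmonic function $h\ge0$, let $h^V$ be the decreasing limit, as $\delta\to0$, of the solutions of $\Delta w=Vw$ in $D_\delta$ with $w=h$ on $\partial D_\delta$. It dominates every subsolution of this linear equation lying below $h$. Moreover
\begin{equation}\label{hV}
\PP[\tau]^V=\int P(\cdot,y)^V\,d\tau(y),\qquad\Gamma(u)=\{y:P(\cdot,y)^V=0\}.
\end{equation}
Since $\Delta(w^2/h)\ge2w\Delta w/h$, we have $(h^V)^2/h\le h^{2V}\le h^V$. Thus $V$ may be replaced by $2V$ in the definition of $\Gamma(u)$.

Fix a base point $x$. Let $\GG^{2V}$ be the Green operator of $-\Delta+2V$, the increasing limit of those of the domains $D_\delta$. Put
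\[
\phi=\GG^{2V}[\omega],\qquad f_u=2V\phi/g,\qquad\eta=1-\KK f_u\quad\text{on }\overline\Om .
\]
The resolvent identity $\phi+\GG[2V\phi]=g$ shows that $\eta=\phi/g\in(0,1]$ in $\Om$.

\begin{lem}\label{eta}
{\rm(i)} For every measure $\tau$, $\int_\Om\omega\,\PP[\tau]^{2V}=\int_{\bd}\eta P(x,\cdot)\,d\tau$. In particular $\eta\ge0$ and $\Gamma(u)=\{\eta=0\}$.

{\rm(ii)} $\int_\Om g\eta\,H\circ u<\infty$ and $J(f_u)<\infty$.

{\rm(iii)} For each $\eps>0$ there is a measure $\mu$ on $\bd$ such that $\PP[\mu]\preceq u$ in $\Om$ and $u\preceq\PP[\mu]$ on $E=\Om\cap\{\eta>\eps\}$.
\end{lem}

\begin{proof}
(i) Let $h=\PP[\tau]$. Passing to the limit from $D_\delta$ gives $h-h^{2V}=\GG^{2V}[2Vh]$. Hence $\int\omega(h-h^{2V})=\int gf_uh$. Now apply \eqref{fubini}.

(ii) Since $(-\Delta+2V)u=Vu$, we have $\GG^{2V}[Vu]\le u$. Therefore $\int\phi Vu\le\int\omega u$, which is the first claim. By \eqref{grad}, $\Theta(t)\ge2Vt$ for $t\ge Cu$, so $\Theta^*(2V)\le CVu$. By convexity, $J(f_u)\le\int g\eta\,\Theta^*(2V)<\infty$.

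(iii) Exhaust $E$ by increasing open sets $E_n\Subset E$. Let $r_n$ be the reduced function of $u$ on $E_n$ relative to $-\Delta+2V$ (see \cite[Chapter I]{An}). Thus $r_n=\GG^{2V}[\lambda_n]$ with $\lambda_n$ supported in $\overline E_n$, and $r_n$ increases to a function $r\le u$ which equals $u$ on $E$. The superharmonic functions $\GG[\lambda_n]=r_n+\GG[2Vr_n]$ increase, and
\[
\int\omega\,\GG[\lambda_n]=\int g\,d\lambda_n\le\frac1\eps\int\phi\,d\lambda_n=\frac1\eps\int\omega r_n\le\frac1\eps\int\omega u .
\]
So $r+\GG[2Vr]$ is superharmonic and not identically infinite. By the Riesz decomposition it is the sum of some $\PP[\mu]$ and a potential. Hence $\PP[\mu]\preceq r\preceq\PP[\mu]$.
\end{proof}

\begin{lem}\label{lower}
Let $Y\ge0$ be a $C^2$ function with $\Delta Y\le V_u(aY-bu)$, where $a,b$ are positive constants. There is $C_1$ such that
\[
Y\ge\PP[\tau]-C_1\GG[\Theta(\PP[\tau])]
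\]
for all $\tau$ of finite energy concentrated on $\Gamma(u)$.
\end{lem}

\begin{proof}
Put $h=\PP[\tau]$ and $z=h-C_1\GG[\Theta(h)]-Y$. Where $z>0$ we have $Y<h$, and so
\[
\Delta z\ge C_1\Theta(h)+V(bu-ah).
\]
If $bu\ge(a+1)h$, the right side is at least $Vh$. If not, then $Vh\le C\Theta(h)$ by \eqref{grad}, and the same holds for large $C_1$. By Kato's inequality $\Delta z_+\ge Vz_+$. Since $z_+\le h$, \eqref{hV} gives $z_+\le h^V=0$.
\end{proof}

\begin{prop}\label{trace}
$\nu_u$ is a $\sigma$-finite measure, and
\[
\CM(u)=\{\mu\text{ admissible}:\ \mu\le\nu_u\text{ on }\bd\setminus\Gamma(u)\}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lower} with $Y=u$, $a=2$, $b=1$, and take increasing limits. This shows that $\CM(u)$ contains every admissible measure concentrated on $\Gamma(u)$.

If $\mu\in\CM(u)$, then $(\PP[\mu]^{2V}-u)_+$ is subharmonic and $\preceq0$, hence zero. By Lemma \ref{eta}(i),
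\[
\int\eta P(x,\cdot)\,d\mu\le\int\omega u .
\]
The members of $\CM(u)$ that do not charge $\Gamma(u)$ form an upward directed family. Take an increasing sequence $(\mu_n)$ in this family along which the last integral tends to its supremum. As $\eta>0$ off $\Gamma(u)$, the limit of $\mu_n$ is $\sigma$-finite and dominates the whole family. It therefore equals $\nu_u$.

Finally, let $\mu$ be admissible with $\mu\le\nu_u$ off $\Gamma(u)$. Then $\mu$ is the increasing limit of the measures $(\one_{\Gamma(u)}\mu)\vee(\mu\wedge\mu_n)\in\CM(u)$. The other inclusion holds by definition.
\end{proof}

\section{Solutions with unbounded boundary trace}

\subsection{Classification by the fine trace}
The main step is to show that the excess of $u$ over its moderate minorants is controlled by $\Gamma(u)$ alone.

\begin{prop}\label{upper}
Let $u>0$ and $v\ge0$ be solutions with $\CM(u)\subset\CM(v)$. Let $Z$ be subordinate to $u$ with $Z\le(u-v)_+$. Then for every $\eps>0$,
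\[
Z\le\eps u+C_\eps W_{\Gamma(u)}\quad\text{in }\Om .
\]
\end{prop}

\begin{proof}
Fix $x$ and $\ell>W_{\Gamma(u)}(x)$. By Lemma \ref{eta}(ii), for each $n$ we can write $f_u=f_n'+f_n''$, where both terms are nonnegative, $f_n'$ is bounded with compact support, and $J(nf_n'')\le\ell$. The set
\[
F_n=\{y\in\bd:\KK f_n'(y)\ge1-2/n\}
\]
is compact, and $\eta\le2/n$ on it.

\smallskip\noindent\emph{Step 1: $W_{F_n}(x)\le\ell$ for some $n$.} Otherwise there are measures $\tau_n$ on $F_n$ with
\[
\PP[\tau_n](x)=\ell,\qquad\int g\,\Theta(\PP[\tau_n])\le\ell .
\]
A subsequence converges weakly to a measure $\tau$ with the same two properties, by Fatou's lemma. By \eqref{young}, for every $\eps'>0$,
\[
\int_{\{\rho<\delta\}}gf_u\PP[\tau_n]\le\eps'\ell+C_{\eps'}J(f_u\one_{\{\rho<\delta\}}).
\]
These tails are therefore uniformly small. Since $\PP[\tau_n]\to\PP[\tau]$ locally uniformly, $\int gf_u\PP[\tau_n]\to\int gf_u\PP[\tau]$. By \eqref{fubini},
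\[
\int\eta P(x,\cdot)\,d\tau=\lim\int\eta P(x,\cdot)\,d\tau_n\le\lim\frac{2\ell}n=0 .
\]
So $\tau$ is concentrated on $\Gamma(u)$ and $W_{\Gamma(u)}(x)\ge\ell$, a contradiction. We fix such an $n$.

\smallskip\noindent\emph{Step 2: the set $E=\Om\cap\{\eta>1/n\}$.} Let $\mu$ be given by Lemma \ref{eta}(iii). Write $\mu=\mu_a+\mu_s$, with $\mu_a$ admissible and $\mu_s$ concentrated on a null set. Then $\mu_a\in\CM(u)\subset\CM(v)$, so $\PP[\mu_a]\preceq v$. Hence
\begin{equation}\label{ZE}
Z\preceq\PP[\mu_s]\quad\text{on }E .
\end{equation}
Choose a compact null set $K$ such that $\nu=\one_{K^c}\mu_s$ satisfies $\PP[\nu](x)\le\ell$.

\smallskip\noindent\emph{Step 3: the test function.} Lemma \ref{dual}(i) gives bounded, compactly supported $f_1,f_2$ with $J(f_i)\le2\ell$, $\KK f_1>1$ on $F_n$ and $\KK f_2>1$ on $K$. Put $f=f_1+f_2+nf_n''$, so that $J(f)\le C\ell$.

The compact set $L=\{\KK f_1\le1\}\cap\{\KK f_n'\ge1-2/n\}$ does not meet $\bd$. At a point of $\{\KK f<1\}\setminus L$ we have $\KK f_n'<1-2/n$ and $\KK f_n''<1/n$, hence $\eta>1/n$. So $\Om\cap\{\KK f<1\}\subset E\cup L$. Both $Z\one_L$ and $\PP[\one_K\mu_s]\one_{\{\KK f<1\}}$ are bounded by multiples of $\rho$. Thus \eqref{ZE} gives $Z\preceq\PP[\nu]$ on $\Om\cap\{\KK f<1\}$.

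By Proposition \ref{key}, $Z(x)\le\eps u(x)+C_\eps\ell$. Let $\ell\downarrow W_{\Gamma(u)}(x)$.
\end{proof}

\begin{prop}\label{main}
Let $u>0$ and $v\ge0$ be solutions. If $\CM(u)\subset\CM(v)$, then $u\le v$.
\end{prop}

\begin{proof}
Put $W=W_{\Gamma(u)}$. If $\tau$ has finite energy and is concentrated on $\Gamma(u)$, then $\tau\in\CM(v)$ by Proposition \ref{trace}. By \eqref{bvp} and \eqref{grad},
\[
v\ge u_\tau\ge\PP[\tau]-C\GG[\Theta(\PP[\tau])].
\]
Lemma \ref{dual}(ii) gives $W\le Cv$. If $v=0$, Proposition \ref{upper} with $Z=u$ would give $u=0$. So $v>0$.

Fix $\lambda>1$ and take $Z$ from Lemma \ref{kato}. By Proposition \ref{upper}, $Z\le\eps u+C_\eps v$ for all $\eps>0$. Since $Z\ge cu$ on $\{u\ge2\lambda v\}$, the ratio $u/v$ is bounded. Hence $\Delta Z\ge(1+c)V_uZ$.

Suppose that $M=\sup Z/u>0$. The function $Y=Mu-Z\ge0$ satisfies
\[
\Delta Y\le V_u\big((1+c)Y-cMu\big).
\]
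By Lemmas \ref{lower} and \ref{dual}(ii), $W\le CY$. Proposition \ref{upper} with $\eps=M/2$ now gives $Z\le\frac M2u+C(Mu-Z)$, that is,
\[
\frac Zu\le\frac{C+1/2}{C+1}\,M .
\]
This contradicts the definition of $M$. Therefore $Z=0$ and $u\le\lambda v$. Let $\lambda\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) The family $\{u_\mu:\mu\in\CM(u)\}$ is upward directed and bounded by $u$, hence locally equicontinuous. Its supremum $v\le u$ is therefore the limit of an increasing sequence in the family, so $v$ is a $\sigma$-moderate solution. Since $\CM(u)\subset\CM(v)$, Proposition \ref{main} gives $u=v$.

(ii) If the traces are ordered as stated, then $\CM(u)\subset\CM(v)$ by Proposition \ref{trace}, and so $u\le v$. Conversely, $u\le v$ implies $\CM(u)\subset\CM(v)$, hence $\nu_u\le\nu_v$ off $\Gamma(v)$. If $\Gamma(u)\setminus\Gamma(v)$ were not null, it would carry an admissible $\mu\ne0$. Then $k\mu\le\nu_v$ for all $k$, which is impossible because $\nu_v$ is $\sigma$-finite.
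\end{proof}

\subsection{The subcritical case}

\begin{proof}[Proof of Theorem \ref{D}]
All measures are now admissible.

\smallskip\noindent\emph{Step 1: $\eta$ is continuous on $\overline\Om$.} Fix $x$ and write $\KK f(y)=\int gfk_y$. Here $k_y=G(\cdot,y)/g(y)$ for $y\in\Om$ and $k_y=P(\cdot,y)/P(x,y)$ for $y\in\bd$. We claim that $\sup_y\int\rho\,\Theta(k_y)<\infty$.

Off $B_{\rho(y)/2}(y)$ we have $k_y\le C_xP(\cdot,\sigma_y)$ by \eqref{green}. Also
\[
\rho^{1-q_j}P(\cdot,\sigma_y)^{m_j}\le C|\cdot-\sigma_y|^{\alpha_j-N},\qquad\alpha_j=2-q_j-(N-1)(m_j-1)>0 .
\]
Since $m_j(N-2)<N$, the ball contributes at most $C_x\sum_j\rho(y)^{\alpha_j}$. This proves the claim. By \eqref{young}, $\KK(f_u\one_{\{\rho<\delta\}})\to0$ uniformly as $\delta\to0$. So $\eta$ is a uniform limit of continuous functions.

\smallskip\noindent\emph{Step 2: identification of the trace, and uniqueness.} Every $\mu\in\CM(u)$ satisfies $\mu\le\mu_u$ on $\CR(u)$. If $y\in\Gamma(u)$, all multiples of the Dirac mass at $y$ lie in $\CM(u)$, so $y\in\CS(u)$.

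If $y\notin\Gamma(u)$, then $\eta>\eps$ near $y$ for some $\eps>0$. By Lemma \ref{eta}(ii), $y\in\CR(u)$. By Lemma \ref{eta}(iii), some $\mu\in\CM(u)$ equals $\mu_u$ near $y$. Hence $(\Gamma(u),\nu_u)=(\CS(u),\mu_u)$, and Theorem \ref{C} gives uniqueness.

For \eqref{multi} the constants are moderate solutions. If $\CS(u)=\bd$, then $u$ would dominate all of them, which is impossible.

\smallskip\noindent\emph{Step 3: existence.} Let $(K_n)$ be a compact exhaustion of $\bd\setminus S$ and let $(y_i)$ be dense in $S$. Let $u_n$ be the solution with trace $\one_{K_n}\mu+n\sum_{i\le n}\delta_{y_i}$; the sum is omitted if $S=\emptyset$. The sequence $(u_n)$ increases. Put $M_n=\max_{\overline D_{\delta_0}}u_n$.

Let $B$ be a small ball centered on $\bd$ with $\overline{3B}\cap S=\emptyset$, and let $h=\PP[\one_{3B}\mu]$. The function $z_n=(u_n-h)_+$ is dominated by the Poisson integral of a measure vanishing on $3B$. Extended by zero, it is thus continuous and subharmonic in $3B$. By Lemma \ref{apriori}(ii), the subharmonic functions $(z_n-M_n)_+$ are bounded in $L^r(3B)$ for $0<r<1/\beta_1$. The local maximum principle holds for every exponent $r>0$, and gives $z_n\le M_n+C$ in $2B$. Comparison with harmonic measure in $\Om\cap2B$ then yields
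\begin{equation}\label{loc}
u_n\le h+C(M_n+1)\rho\quad\text{in }\Om\cap B,
\end{equation}
with $C$ independent of $n$.

Suppose that $S\neq\bd$ and $M_n\to\infty$. By Lemma \ref{apriori}, a subsequence of $u_n/M_n$ converges locally uniformly to a subharmonic function which is at most $1$ and attains the value $1$. It is identically $1$, contrary to \eqref{loc}. So $(M_n)$ is bounded. If $S=\bd$ and $H$ is \eqref{add}, then $(M_n)$ is bounded by the Keller--Osserman estimate for $\Delta u\ge u^p$.

Thus $u=\lim u_n$ is a solution. The closed set $\CS(u)$ contains every $y_i$, hence contains $S$. In each ball $B$ as above we have $u_n\le u\le h+C\rho$. Therefore $\CS(u)=S$ and $\mu_u=\mu$.
\end{proof}

\section{Removability}

\begin{proof}[Proof of Theorem \ref{E}]
If $K$ is not null, it carries an admissible measure $\mu\ne0$. The solution given by Theorem \ref{A} is positive and at most $\PP[\mu]$, so it vanishes on $\bd\setminus K$.

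Let $K$ be null and suppose that a positive solution $u\in C(\overline\Om\setminus K)$ vanishes on $\bd\setminus K$. Fix $x$ and $\ell>0$. By Lemma \ref{dual}(i) there is $f$ with $J(f)\le\ell$ such that $\{\KK f\le1\}$ is a compact subset of $\overline\Om\setminus K$. On this set $u\le\ell$ near $\bd$, hence $u\preceq\ell=\PP[\ell\,dS]$ there. Proposition \ref{key} gives $u(x)\le\frac12u(x)+C\ell$. Letting $\ell\to0$ we reach a contradiction.
\end{proof}

\appendix
\section{A weighted inequality for the Green operator}

We prove Lemma \ref{weighted}. We use the theorem of De Silva and Savin \cite{DS}: the quotient of two positive harmonic functions vanishing on a $C^{1,\alpha}$ boundary portion is $C^{1,\alpha}$ up to that portion. On a smaller portion, its norm is at most a constant times its value at an interior reference point.

\smallskip\noindent\emph{Step 1: the kernel.} We have $\zeta(y)=\int\CK(y,z)f(z)\,dz$ with $\CK(y,z)=G(y,z)g(z)/g(y)$. We claim that
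\begin{equation}\label{ratio}
|\nabla_y\log\CK(y,z)|\le C/r,\qquad r=\min\big(|y-z|,\,d_x(y)\big).
\end{equation}
Let $c_0$ be a small constant. If $\rho(y)\ge c_0r$, the claim follows from \eqref{g} and the interior gradient estimate for positive harmonic functions.

Let $\rho(y)<c_0r$. For $x'\in\operatorname{supp}\omega$ one has $d_x(y)\le3|y-x'|+3\rho(y)$. Hence $G(\cdot,z)$ and $g$ are both harmonic in $\Om\cap B_{r/4}(y)$. Now \eqref{ratio} follows from the rescaled theorem of \cite{DS} and the ordinary boundary Harnack inequality.

Apply \eqref{ratio} with the base points $x$ and $x_0$, and with $|y-z|\asymp1$. Subtracting the two gradients gives part (i).

\smallskip\noindent\emph{Step 2: pointwise bounds.} Let $Mf(y)$ be the supremum of the averages of $f$ over the balls $B_t(y)$, $t\le\rho(y)/2$. Put
\[
Tf(y)=\int_\Om\frac{\rho(z)^2}{d(y,z)^N}\Big(\frac{d_x(y)}{d_x(z)}\Big)^N\Big(\frac1{d(y,z)^2}+\frac1{d_x(y)^2}\Big)f(z)\,dz .
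\]
Split the integrals defining $\zeta(y)$ and $\nabla\zeta(y)$ at $|y-z|=\rho(y)/2$.

In the outer region $|y-z|\asymp d(y,z)$. By \eqref{green} and \eqref{g}, it contributes at most $Cd_x^2Tf$ to $\zeta$. By \eqref{ratio} and the Cauchy--Schwarz inequality, it contributes at most $C(\zeta\,Tf)^{1/2}$ to $|\nabla\zeta|$.

In the inner region,
\[
\CK\le C\rho(y)|y-z|^{1-N},\qquad|\nabla_y\CK|\le C\min\big(|y-z|^{1-N},\ \CK/|y-z|\big).
\]
It therefore contributes at most $C\rho^2Mf$ to $\zeta$. For the gradient we use Hedberg's device \cite[Section 3.1]{AH}. Splitting again at $|y-z|=t$ gives the bound $C(tMf+\zeta/t)$ for every $t>0$, hence the bound $C(\zeta Mf)^{1/2}$.

So $f^*=C(Mf+Tf)$ satisfies the pointwise inequalities in (ii).

\smallskip\noindent\emph{Step 3: norm bounds.} Split $f$ according to the index $j$ that attains the minimum in \eqref{young}. It then suffices to show, for each pair $(m,q)=(m_j,q_j)$, that $M$ and $T$ are bounded on
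\[
L^{m'}(\Om;\rho^ad_x^{-N}dy),\qquad a=1+\frac q{m-1},
\]
uniformly in $x$. For $M$ this follows from the maximal theorem, since the weight is comparable to a constant on each ball $B_{\rho(y)/2}(y)$.

For $T$, let $\Om_i=\{2^i\le d_x<2^{i+1}\}$ and let $\|\cdot\|_i$ be the weighted norm restricted to $\Om_i$. We estimate $\|T(f\one_{\Om_l})\|_i$.

Let $|i-l|\le1$. Then $d_x(y)\asymp d_x(z)$ and $d(y,z)\le Cd_x(y)$. So we only need the boundedness on $L^{m'}(\Om;\rho^ady)$ of
\[
T_0f(y)=\int\rho(z)^2d(y,z)^{-N-2}f(z)\,dz .
\]
Integration over dyadic shells gives
\begin{equation}\label{shell}
\int_\Om\rho(z)^td(y,z)^{-N-2}\,dz\le C\rho(y)^{t-2}\qquad(-1<t<2).
\end{equation}
Put $b=q+\min(1,m-1)\in(0,3)$. By H\"older's inequality and \eqref{shell} with $t=2-b$,
\[
T_0f(y)^{m'}\le C\rho(y)^{-\frac b{m-1}}\int\rho(z)^{2+\frac b{m-1}}d(y,z)^{-N-2}f(z)^{m'}\,dz .
\]
Multiply by $\rho(y)^a$ and integrate in $y$. Using \eqref{shell} with $t=a-\frac b{m-1}\in[0,1)$, we get $\int\rho^a(T_0f)^{m'}\le C\int\rho^af^{m'}$.

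Let $|i-l|\ge2$. Then $d(y,z)\asymp2^{\max(i,l)}$ for $y\in\Om_i$ and $z\in\Om_l$. The kernel of $T$ is thus at most $C\rho(z)^2\,2^{-N\max(i,l)}\,2^{N(i-l)}\,2^{-2i}$. Put
\[
\vartheta=2-\frac a{m'}=\frac{m+1-q}m\in(0,2).
\]
Since $\rho\le d_x$ and $|\Om_i|\le C2^{iN}$, we have
\[
\int_{\Om_l}\rho^2f\le C2^{l(N+\vartheta)}\|f\|_l,\qquad\|1\|_i\le C2^{i(2-\vartheta)} .
\]
Therefore
\[
\|T(f\one_{\Om_l})\|_i\le C\|f\|_l\times\begin{cases}2^{-\vartheta(i-l)}&\text{if }l<i,\\ 2^{-(N-\vartheta)(l-i)}&\text{if }l>i.\end{cases}
\]
Both exponents $\vartheta$ and $N-\vartheta$ are positive. Young's convolution inequality on $\mathbb Z$ completes the proof.\qed

\end{document}
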